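\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Explicit Asynchronous Integrators of Arbitrary Order\\
for Spatially Discrete Port-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats explicit time integration of port-Hamiltonian systems on locally refined meshes. For every $m\geq1$ we construct an integrator of order $2m-1$ in which each cell follows an arbitrary clock of its own, subject to a local Courant--Friedrichs--Lewy (CFL) condition. The Dirac structure is kept exactly, and only the constitutive relation is sampled. We prove a dissipation inequality whose constants do not depend on the number of cells, the number of refinement levels, the clocks, or the length of the time interval. It holds for all solutions of linear systems. For nonlinear Hamiltonians and state-modulated structures it holds as long as the solution stays in a prescribed bounded set, with no smoothness in space. We deduce stability for all time and convergence at full order for linear systems, and convergence at full order for constant Dirac structures with convex Hamiltonians. Applications include charge-conserving local time stepping for Maxwell's equations on a simplicial complex and entropy-stable local time stepping for conservation laws.
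\end{abstract}

\section{Introduction}
Our goal is a time discretization for port-Hamiltonian systems on locally refined meshes. It should be explicit and of arbitrary order, it should let every cell advance at the pace permitted by its own size, and it should provably retain the conservation laws and the energy inequality of the spatially discrete model.

Seslija, van der Schaft and Scherpen \cite{SSS} replaced the Stokes-Dirac structure of \cite{vdSM} by a Dirac structure on a simplicial complex and its dual. The spatial accuracy of the underlying discrete exterior calculus has since been analysed, for instance in \cite{GP}. The models of \cite{SSS} are continuous in time. Their authors pointed to asynchronous integrators as the natural space-time counterpart, and asked how such integrators affect passivity. The question matters because a single explicit time step is dictated by the smallest cell, while the coupling of cells with different steps can produce energy.

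For the asynchronous variational integrators of \cite{LMOW,STDM} this does happen. They resonate for combinations of steps that are harmless separately \cite{FDL}, and even the synchronous leapfrog scheme can be destabilized by varying its step \cite{Skeel}. The conservative coupling of \cite{CFJ} is stable but requires an implicit treatment of the interface. The explicit leapfrog methods of \cite{DG1,DG2} conserve a quadratic form, whose positivity is the difficult point. Stabilized variants are proved to converge under a CFL condition independent of the fine cells in \cite{GMS,CH}; these results concern second order and two levels. Explicit multirate methods of high order are widely used \cite{GW,DKT,GM,TT}, but we know of no proof that one of them is stable under a local CFL condition with arbitrarily many levels.

Other approaches give up one of our requirements. The multi-adaptive Galerkin methods of \cite{Logg} are implicit. Methods on causal space-time meshes \cite{FR,DGSW} are asynchronous and stable for linear hyperbolic equations, but they rebuild the spatial discretization and do not integrate a given one. For nonlinear conservation laws, monotone local time stepping \cite{OS} is of first order, and the explicit entropy-stable methods of \cite{Ranocha} use a common step and a global correction of it.

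\vspace{0.15cm}
\noindent\textbf{Contribution and outline of the paper.}
We construct integrators that meet all the requirements above, for any local dissipative system. Section~\ref{s:sys} describes these systems. In Section~\ref{s:samp} we develop the sampling procedure, and in Section~\ref{s:scheme} we define the integrator. The main result is the dissipation inequality of Theorem~\ref{t:main}. Section~\ref{s:err} derives stability and convergence from it, and Section~\ref{s:ex} gives examples. The CFL threshold depends only on the order and on local properties of the system. We do not compute it, and the method is slightly dissipative rather than lossless.

Several ingredients are borrowed. Cells exchange extrapolated polynomials, as in \cite{GW,DKT}. A small artificial dissipation dominates the discretization error, as in \cite{Kreiss,SunShu}. The sampling error is arranged to be a high derivative, as in sigma-delta quantization \cite{DD}. The new point is the resulting estimate for a single cell, Proposition~\ref{p:cell}. It says that a sampled storage element dissipates the $m$-th time derivative of its state and can produce energy only through the next derivative, apart from end-point terms. It does not involve the clocks of other cells. The local CFL condition then makes the next derivative small.

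\section{Dirac Structures and Local Port-Hamiltonian Dynamics}\label{s:sys}
Let $K$ be an oriented well-centered simplicial complex of dimension $n$, and let $p+q=n+1$. In \cite{SSS} the state consists of a dual $p$-cochain $\hat\alpha_p$, indexed by the $(q-1)$-simplices, and a primal $q$-cochain $\alpha_q$. With signs absorbed in the orientations, the simplicial Dirac structure gives
\begin{equation}\label{e:simp}
\dot{\hat\alpha}_p=D^{\mathsf T}\hat e_q+B^{\mathsf T}u,\qquad
\dot\alpha_q=-De_p,\qquad y=Be_p .
\end{equation}
Here $D$ is the coboundary matrix, $B$ is the trace, $(e_p,\hat e_q)$ is the gradient of the Hamiltonian, and $(u,y)$ is the boundary port. We use only the locality and the power balance of \eqref{e:simp}, and therefore work with a larger class.

Let $I$ be a finite set of cells with a symmetric and reflexive adjacency relation $\sim$. Cell $j$ has a state $x_j\in\R^d$, a weight $\mu_j>0$ and a time scale $\delta_j>0$. We write
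\[
\langle x,y\rangle=\sum_j\mu_j\,x_j\cdot y_j,\qquad \|x\|^2=\langle x,x\rangle,\qquad \delta^ax=(\delta_j^ax_j)_{j\in I}.
\]
Let $H$ be a smooth Hamiltonian, let $E$ be its gradient for this inner product, and let $F$ be smooth. We consider
\begin{equation}\label{e:ode}
\dot x=F(x,e)+f,\qquad e=E(x),
\end{equation}
where $f$ is the flow supplied through the ports. Fix an integer $m\geq1$ and a number $\kappa\geq d$.

\begin{dfn}\label{d:sys}
The system \eqref{e:ode} is local and dissipative, with CFL number $\nu\leq1$, if the following hold.
\begin{itemize}
\item[(a)] Each cell has at most $\kappa$ neighbors, and $\mu_j\leq\kappa\mu_k$, $\delta_j\leq\kappa\delta_k$ whenever $j\sim k$.
\item[(b)] $E_j$ and $F_j$ depend only on the cells adjacent to $j$, and $\langle e,F(x,e)\rangle\leq0$.
\item[(c)] There are convex sets $U,U'\subset\R^d$ such that, for states in $U$ and efforts in $U'$, the derivatives of orders $1,\ldots,2m+1$ of $E_j$ are bounded by $\kappa$ and those of $\delta_jF_j$ by $\nu$. Either $U$ and $U'$ lie in the ball of radius $\kappa$, or $E$ and $F$ are linear and $U=U'=\R^d$.
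\end{itemize}
\end{dfn}

The usual form $F(x,e)=(J(x)-R(x))e$, with sparse $J=-J^*$ and $R\geq0$, is included. For a first-order equation the derivatives of $F_j$ are of size $1/h_j$, where $h_j$ is the local mesh size, so (c) is the local CFL condition $\delta_j\lesssim\nu h_j$. Condition (a) holds on shape-regular meshes and does not bound $\max\delta_j/\min\delta_j$.

Throughout, $C$ denotes constants that depend only on $m$ and $\kappa$. By (a), replacing each cell by its neighbors changes a weighted sum of squares by at most such a constant. We use this without comment.

\section{Fundamentals of Asynchronous Sampling}\label{s:samp}

\subsection{Clocks and prediction}
In this subsection we consider one cell and omit its index.

\begin{dfn}
A clock is a sequence of ticks $(t_i)_{i\in\mathbb Z}$ with $\delta/\kappa\leq t_{i+1}-t_i\leq\delta$.
\end{dfn}

No relation between the clocks of different cells is assumed. Set
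\[
r=3m-1,\qquad L=r+2,\qquad \varsigma=(-1)^{m-1}.
\]
Fix a polynomial $\chi$ with $\chi(0)=0$ and $\chi(1)=1$ whose derivatives of orders $1,\ldots,4m$ vanish at $0$ and $1$.

Given a locally bounded measurable signal $z$, let $Z$ be an $m$-fold primitive of $z$. Let $p_i$ be the polynomial of degree at most $r$ that interpolates $Z$ at $t_{i-r},\ldots,t_i$. Define
\begin{equation}\label{e:pred}
P=p_{i-1}+\chi\Big(\frac{t-t_i}{t_{i+1}-t_i}\Big)(p_i-p_{i-1})\quad\text{on }[t_i,t_{i+1}],
\qquad \Pi z=P^{(m)} .
\end{equation}
The function $P$ is piecewise polynomial and of class $C^{4m}$, and on $[t_i,t_{i+1}]$ it is known at time $t_i$. If $Z$ is a polynomial of degree at most $r$, then $P=Z$. Hence $P-Z$ and $\Pi z$ do not depend on the choice of primitive, and $\Pi z(t)$ depends only on $z$ in $[t-L\delta,t]$. We write
\[
\av g(t)=\frac1{L\delta}\int_{t-L\delta}^t|g(s)|\,ds .
\]
This average is a contraction on $L^2(-\infty,T)$, and $\av g(T)\leq\delta^{-1/2}\|g\|_{L^2(-\infty,T)}$.

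\begin{lem}\label{l:pred}
Let $0\leq b\leq2m$, and let $z\in C^b$ if $b\geq1$. Then, pointwise in time,
\begin{align}
|(P-Z)^{(a)}|&\leq C\delta^{m+b-a}\av z^{(b)},&&0\leq a<m+b,\label{e:p1}\\
|P^{(a)}|&\leq C\delta^{m+b-a}\av z^{(b)},&&m+b\leq a\leq4m.\label{e:p2}
\end{align}
\end{lem}

\begin{proof}
The interpolation points used at time $t$ lie in $[t-L\delta,t]$ and are at least $\delta/\kappa$ apart. Thus $|P^{(a)}(t)|\leq C\delta^{-a}\sup_{[t-L\delta,t]}|Z|$ for $a\leq4m$. Let $Q$ be the Taylor polynomial of $Z$ at $t$ of degree $m+b-1\leq r$. It is reproduced by \eqref{e:pred}, and $|Z-Q|\leq C\delta^{m+b}\av z^{(b)}(t)$ on $[t-L\delta,t]$. Therefore
\[
|(P-Q)^{(a)}(t)|\leq C\delta^{m+b-a}\av z^{(b)}(t).
\]
Finally, $Q^{(a)}(t)=Z^{(a)}(t)$ for $a<m+b$, and $Q^{(a)}=0$ otherwise.
\end{proof}

\begin{dfn}
The broadcast of a pair $(X,e)$ of state and effort signals is
\begin{equation}\label{e:bc}
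\tilde X=\Pi X,\qquad \tilde e=\Pi e+\varsigma\,\delta^{2m-1}\partial_t^{2m-1}\Pi X .
\end{equation}
\end{dfn}

The broadcast is linear in $(X,e)$, reproduces constant pairs, and is of class $C^{m+1}$. By \eqref{e:p2},
\begin{equation}\label{e:bcb}
|\tilde X^{(a)}|+|\tilde e^{(a)}|\leq C\delta^{b-a}\big(\av X^{(b)}+\av e^{(b)}\big),\qquad 0\leq b\leq a\leq m+1 .
\end{equation}

\subsection{The power absorbed by sampled elements}
Fix $T>0$. For a family $y=(y_j)_{j\in I}$ of signals that are constant for $t\leq0$, put
\[
|y|_a^2=\sum_j\mu_j\delta_j^{2a-1}\int_0^T|y_j^{(a)}|^2dt,\qquad
[y]^2=\sum_{a=1}^{m-1}\|\delta^ay^{(a)}(T)\|^2 ,
\]
with $[y]=0$ when $m=1$. Let $o_j(y)$ be the supremum of $|y_j(t)-y_j(T)|$ over $T-\kappa L\delta_j\leq t\leq T$. Taylor's formula at $T$ gives
\begin{equation}\label{e:osc}
\|o(y)\|\leq C\big([y]+|y|_m\big).
\end{equation}

\begin{prop}\label{p:cell}
Let $X$ and $e$ be any families of $C^{m+1}$ signals that are constant for $t\leq0$. Let each cell form its broadcast on its own clock. Then
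\begin{equation}\label{e:cell}
\int_0^T\langle\tilde e-e,\dot X\rangle\,dt\geq
|X|_m^2-C|X|_m\big(|X|_{m+1}+|e|_{m+1}\big)-C\big(|X|_m+|e|_m\big)[X].
\end{equation}
\end{prop}

\begin{proof}
Consider one cell, and label the functions in \eqref{e:pred} by the signal they come from. Then $\tilde e-e=V^{(m-1)}$, where
\[
V=(P_e-Z_e)'+\varsigma\,\delta^{2m-1}P_X^{(2m)}
\]
vanishes for $t\leq0$. Integrating by parts $m-1$ times,
\begin{equation}\label{e:ibp}
\int_0^T(\tilde e-e)\cdot\dot X=\varsigma\int_0^TV\cdot X^{(m)}
+\sum_{a=1}^{m-1}(-1)^{a-1}V^{(m-1-a)}(T)\cdot X^{(a)}(T).
\end{equation}
Since $Z_X^{(2m)}=X^{(m)}$, estimate \eqref{e:p1} with $b=m+1$ yields
\[
|\varsigma V-\delta^{2m-1}X^{(m)}|\leq C\delta^{2m}\big(\av e^{(m+1)}+\av X^{(m+1)}\big).
\]
With norms in $L^2(0,T)$, the integral term on the right of \eqref{e:ibp} is thus at least
\[
\delta^{2m-1}\|X^{(m)}\|_{L^2}^2-C\delta^{2m}\|X^{(m)}\|_{L^2}\big(\|e^{(m+1)}\|_{L^2}+\|X^{(m+1)}\|_{L^2}\big).
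\]
For $1\leq a\leq m-1$, Lemma~\ref{l:pred} with $b=m$ gives
\[
|V^{(m-1-a)}(T)|\leq C\delta^{m+a}\big(\av e^{(m)}+\av X^{(m)}\big)(T)
\leq C\delta^{a}\delta^{m-1/2}\big(\|e^{(m)}\|_{L^2}+\|X^{(m)}\|_{L^2}\big).
\]
Multiply \eqref{e:ibp} by $\mu_j$, sum over the cells, and apply the Cauchy--Schwarz inequality.
\end{proof}

Nonlinear terms will be handled with the following standard inequalities.

\begin{lem}\label{l:gn}
Let $z\in C^k((-\infty,T])$ vanish for $t\leq0$, and let $|z|\leq M$. If $a_1,\ldots,a_l\geq1$ have sum $k$, then
\[
\big\|\,|z^{(a_1)}|\cdots|z^{(a_l)}|\,\big\|_{L^2}\leq C_{k,M}\|z^{(k)}\|_{L^2}.
\]
Moreover, $\|z^{(a)}\|_{L^2}\leq C_k(\|z\|_{L^2}+\|z^{(k)}\|_{L^2})$ for $a\leq k$. The constants do not depend on $T$.
\end{lem}

\begin{proof}
Extend $z$ past $T$ by a reflection $z(T+s)=\sum_{i=1}^{k+1}c_iz(T-is)$ that matches $k$ derivatives. The extension has compact support, and each of $\|z\|_{L^\infty}$, $\|z\|_{L^2}$, $\|z^{(k)}\|_{L^2}$ grows by a factor depending only on $k$. On $\R$, the Gagliardo--Nirenberg inequality \cite{Nir} states that
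\[
\|z^{(a)}\|_{L^{2k/a}}\leq C_k\|z\|_{L^\infty}^{1-a/k}\|z^{(k)}\|_{L^2}^{a/k},\qquad1\leq a\leq k .
\]
H\"older's inequality gives the first claim, and Plancherel's theorem gives the second.
\end{proof}

\section{Dirac Structures with Asynchronous Efforts}\label{s:scheme}

\begin{dfn}
The asynchronous integrator for \eqref{e:ode} is
\begin{equation}\label{e:scheme}
\dot X=F(\tilde X,\tilde e)+f\quad(t>0),\qquad e=E(X),
\end{equation}
where $(\tilde X_j,\tilde e_j)$ is the broadcast of $(X_j,e_j)$ on the clock of cell $j$, and $X$ is prescribed for $t\leq0$.
\end{dfn}

Each cell sends the same polynomials to all its neighbors, and the resulting flows are integrated exactly. Although \eqref{e:scheme} is written in continuous time, it is an explicit multistep method.

\begin{prop}\label{p:basic}
Let the past be bounded and measurable, and let $f$ be locally integrable. Then \eqref{e:scheme} has a unique solution, with the following properties.
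\begin{itemize}
\item[(i)] It is computed without solving any equation in $E$ or $F$. If $E$ and $F$ are polynomial, and $f$ and the past are piecewise polynomial on the clocks, all with bounded degrees, then each tick costs a bounded number of arithmetic operations. The work on $[0,T]$ is $O\big(\sum_j(1+T/\delta_j)\big)$.
\item[(ii)] If $\langle c,F(x,e)\rangle=0$ for all $x,e$, then $\frac{d}{dt}\langle c,X\rangle=\langle c,f\rangle$.
\item[(iii)] $\langle\tilde e,\dot X\rangle\leq\langle\tilde e,f\rangle$, with equality if the system is lossless.
\end{itemize}
\end{prop}

\begin{proof}
Treat the ticks of all cells in chronological order. At a tick $t_i$, cell $j$ updates the primitives of $X_j$ and $E_j(X)$ by integrating over $[t_{i-1},t_i]$. For this it needs $X_k$ with $k\sim j$ up to time $t_i$. By \eqref{e:scheme}, these are integrals of functions of the broadcasts of cells $l\sim k$ up to time $t_i$. Those broadcasts were fixed at ticks strictly earlier than $t_i$. This proves existence, uniqueness and explicitness.

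By Definition~\ref{d:sys}(a), only boundedly many polynomial pieces enter each update. The broadcasts have fixed degree, so degrees do not grow from tick to tick. This proves (i). Claims (ii) and (iii) follow by pairing \eqref{e:scheme} with $c$ and with $\tilde e$.
\end{proof}

For data that are not polynomial, the method is defined by one-dimensional integrals of known functions, which we take to be evaluated exactly.

\section{Port-Hamiltonian Dynamics in Asynchronous Time}\label{s:main}
We say that a solution \emph{starts from rest at $x_0$} if $f\in C^m(\R)$ and if $X=x_0$ and $f=-F(x_0,E(x_0))$ for $t\leq0$. The state $x_0$ is arbitrary, since the ports hold it in place. Equation \eqref{e:scheme} then holds for all $t$, and $X\in C^{m+1}$. We say that the solution is \emph{in range} if $X_j,\tilde X_j\in U$ and $e_j,\tilde e_j\in U'$ for all $j$. For linear systems this is no restriction.

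\begin{thm}\label{t:main}
There are $\nu_0>0$ and $C_0$, depending only on $m$ and $\kappa$, with the following property. Let $\nu\leq\nu_0$, let the clocks be arbitrary, and let $X$ start from rest at $x_0$ and be in range up to time $T$. Then
\begin{equation}\label{e:main}
H_\delta(X(T))+\tfrac12|X|_m^2\leq H(x_0)+\int_0^T\langle\tilde e,f\rangle\,dt+C_0\Phi(f)^2,
\end{equation}
where
\[
H_\delta(x)=H(x)-C_0\|\delta F(x,E(x))\|^2,\qquad
\Phi(f)^2=|\delta f|_m^2+\sum_{a=1}^{m-1}\|\delta^af^{(a-1)}(T)\|^2 .
\]
\end{thm}

\begin{proof}
We estimate the unfavorable terms in \eqref{e:cell}. Write $\Phi=\Phi(f)$ and $G=\|\delta F(X(T),e(T))\|$.

\emph{Derivatives of the efforts.} By the chain rule, $e_j^{(a)}$ is a sum of derivatives of $E_j$ applied to products of time derivatives of the $X_k$, $k\sim j$, of total order $a$. Apply Lemma~\ref{l:gn} to the vector $(X_k-x_{0,k})_{k\sim j}$. In the linear case there are no products, and the lemma is not needed. In both cases
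\begin{equation}\label{e:m1}
|e|_a\leq C|X|_a,\qquad a=m,\,m+1 .
\end{equation}

\emph{The derivative of order $m+1$.} We have $|X|_{m+1}=|\delta\dot X|_m$. Apply the same argument to $\delta_jF_j(\tilde X,\tilde e)$, whose derivatives are bounded by $\nu$. With \eqref{e:bcb} for $a=b=m$ and \eqref{e:m1}, this gives
\begin{equation}\label{e:m2}
|X|_{m+1}\leq C\nu\big(|\tilde X|_m+|\tilde e|_m\big)+|\delta f|_m\leq C\nu|X|_m+\Phi .
\end{equation}

\emph{The end-point terms.} Put $O_k=\sum_{l\sim k}o_l(X)$. On $[T-L\delta_k,T]$, both $X_k$ and $e_k$ differ from their values at $T$ by at most $CO_k$. Apply \eqref{e:bcb} with $b=0$ to these differences. At time $T$ we obtain
\[
|\tilde X_k-X_k|+|\tilde e_k-e_k|+\sum_{a=1}^{m}\delta_k^a\big(|\tilde X_k^{(a)}|+|\tilde e_k^{(a)}|\big)\leq CO_k .
\]
In the nonlinear case $O_k\leq C$, so a product of such quantities is bounded by a constant times one factor. Differentiate \eqref{e:scheme} $a-1$ times, for $1\leq a\leq m-1$. The chain rule, together with the mean value theorem when $a=1$, gives
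\[
|\delta_j^aX_j^{(a)}(T)|\leq|\delta_jF_j(X(T),e(T))|+C\nu\sum_{k\sim j}O_k+|\delta_j^af_j^{(a-1)}(T)| .
\]
By \eqref{e:osc}, $[X]\leq C\big(G+\Phi+\nu[X]+\nu|X|_m\big)$. For small $\nu$ it follows that
\begin{equation}\label{e:m3}
[X]\leq C\big(G+\Phi+\nu|X|_m\big).
\end{equation}

\emph{The power balance.} Since $\frac{d}{dt}H(X)=\langle e,\dot X\rangle$, Proposition~\ref{p:basic}(iii) gives
\[
H(X(T))-H(x_0)+\int_0^T\langle\tilde e-e,\dot X\rangle\,dt\leq\int_0^T\langle\tilde e,f\rangle\,dt .
\]
Insert \eqref{e:cell}, and then \eqref{e:m1}--\eqref{e:m3}:
\[
H(X(T))-H(x_0)+|X|_m^2\leq\int_0^T\langle\tilde e,f\rangle\,dt+C\nu|X|_m^2+C|X|_m(G+\Phi).
\]
Choose $\nu_0$ with $C\nu_0\leq\frac14$. Young's inequality yields \eqref{e:main}.
\end{proof}

\begin{rmk}\label{r:store}
If $0\in U\cap U'$, $E(0)=0$ and $F(0,0)=0$, then $\|\delta F(x,E(x))\|\leq C\nu\|x\|$ in range. Thus $H_\delta$ is equivalent to $H$ whenever $H(x)\geq\|x\|^2/(2\kappa)$ and $\nu$ is small. A term such as $\Phi(f)^2$ cannot be avoided. Until the next tick, the output of an explicit scheme does not depend on the current input, so a sufficiently rough input can make the supplied energy arbitrarily negative.
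\end{rmk}

A closed system can be released from any state, however irregular in space. Fix a smooth function $\phi$ that equals $1$ on $(-\infty,0]$, vanishes on $[1,\infty)$, and satisfies $\int_0^1\phi=0$.

\begin{cor}\label{c:closed}
Let $\nu\leq\nu_0$, $F^0=F(x_0,E(x_0))$ and $f_j(t)=-\phi(t/\delta_j)F_j^0$. If $T\geq\max_j\delta_j$ and the solution starting from rest at $x_0$ is in range up to time $T$, then
\[
H_\delta(X(T))+\tfrac14|X|_m^2\leq H(x_0)+C\|\delta F^0\|^2 ,
\]
and the invariants of Proposition~\ref{p:basic}(ii) have their initial values at time $T$.
\end{cor}

\begin{proof}
We have $\int_0^Tf=0$, which gives the last claim, and $\Phi(f)\leq C\|\delta F^0\|$. By \eqref{e:bcb} and Taylor's formula at $0$,
\[
\sup_{0\leq t\leq\delta_j}|\tilde e_j-E_j(x_0)|\leq C\sum_{k\sim j}\delta_k^{m-1/2}\|X_k^{(m)}\|_{L^2(0,T)} .
\]
Hence $\int_0^T\langle\tilde e,f\rangle=\int_0^T\langle\tilde e-E(x_0),f\rangle\leq C\|\delta F^0\|\,|X|_m$. Apply \eqref{e:main} and Young's inequality.
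\end{proof}

\section{Stability and Error Analysis}\label{s:err}
We compare the computed solution with a reference trajectory $z$ that satisfies \eqref{e:ode} up to a residual $\rho$. If $z$ solves \eqref{e:ode}, this measures the error in time. If $z$ interpolates a solution of the partial differential equation, it measures the total error. The threshold $\nu_0$ may be decreased in this section, but it still depends only on $m$ and $\kappa$.

\subsection{Linear systems}
Let $H(x)=\frac12\|x\|^2$ and $F(x,e)=Ae$. Any quadratic energy with a block-diagonal mass matrix takes this form after a change of variables in each cell. The integrator becomes
\begin{equation}\label{e:lin}
\dot X=A\cE X+f,\qquad \cE=\Pi+\varsigma\,\delta^{2m-1}\partial_t^{2m-1}\Pi .
\end{equation}
We measure the past by $\|X\|_{\rm past}^2=\sum_j\mu_j\sup_{-L\delta_j\leq t\leq0}|X_j(t)|^2$.

\begin{thm}\label{t:lin}
Let $\nu\leq\nu_0$. For all clocks, all pasts, all integrable $f$ and all $T\geq0$,
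\begin{equation}\label{e:stab}
\|X(T)\|\leq C\Big(\|X\|_{\rm past}+\int_0^T\|f\|\,dt\Big).
\end{equation}
Let $z\in C^{2m}$ satisfy $\dot z=Az+f+\rho$ on $[0,T]$, and put $M_{a,j}=\sup_{-L\delta_j\leq t\leq T}|z_j^{(a)}(t)|$. Then
\begin{equation}\label{e:conv}
\|X(T)-z(T)\|\leq C\Big(\|X-z\|_{\rm past}+\int_0^T\|\rho\|\,dt+\|\delta^{2m-1}M_{2m-1}\|+T\|\delta^{2m-1}M_{2m}\|\Big).
\end{equation}
\end{thm}

\begin{proof}
First let $f=0$. We replace the past by a smooth one that starts from rest. The solution is $C^{m+1}$ on $[0,\infty)$. By \eqref{e:lin} and \eqref{e:bcb}, for $a\leq m+1$ the number $\delta_j^a|X_j^{(a)}(0+)|$ is bounded by $C$ times the suprema of the pasts of the cells adjacent to $j$. Fix a smooth $\psi$ that equals $1$ near $0$ and vanishes on $(-\infty,-1]$. Define $Y=X$ for $t\geq0$, and
\[
Y_j(t)=\psi(t/\delta_j)\sum_{a=0}^{m+1}X_j^{(a)}(0+)\frac{t^a}{a!}\qquad(t<0).
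\]
Then $Y\in C^{m+1}(\R)$, and $Y$ solves \eqref{e:lin} on $\R$ with the input $g=\dot Y-A\cE Y\in C^m$. For $t\geq0$ we have $g=A\cE(X-Y)$, and $X-Y$ is supported in the past. Consequently $g_j$ vanishes for $|t|\geq\kappa L\delta_j$, and \eqref{e:bcb} gives numbers $\gamma_j$ with
\[
\delta_j^{a+1}|g_j^{(a)}|\leq\gamma_j\quad(0\leq a\leq m),\qquad\|\gamma\|\leq C\|X\|_{\rm past}.
\]

Apply Theorem~\ref{t:main} to $Y$, moving the time origin back to a point where $Y$ and $g$ still vanish. We have $\Phi(g)\leq C\|\gamma\|$. Taylor's formula at $-\delta_j$ shows that
\[
\sup_{t\leq\min(T,\,\kappa L\delta_j)}|Y_j(t)|\leq C\delta_j^{m-1/2}\|Y_j^{(m)}\|_{L^2(-\infty,T)} ,
\]
so the supplied energy $\int\langle\cE Y,g\rangle$ is at most $C\|\gamma\|\,|Y|_m$. For small $\nu$ we have $H_\delta(x)\geq\frac14\|x\|^2$. Thus
\[
\tfrac14\|X(T)\|^2+\tfrac12|Y|_m^2\leq C\|\gamma\|\,|Y|_m+C\|\gamma\|^2,
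\]
which proves \eqref{e:stab} for $f=0$.

The time origin was arbitrary. Let $S(t,s)\xi$ be the solution without input that vanishes for $t<s$ and equals $\xi$ at $t=s$. We have shown that $\|S(t,s)\|\leq C$. By linearity and causality, the response to $f$ with zero past is $\int_0^tS(t,s)f(s)\,ds$. This proves \eqref{e:stab}.

For \eqref{e:conv}, put $v=z^{(2m-1)}$ and $\zeta=z-\varsigma\delta^{2m-1}v$. Then
\[
\cE\zeta-z=(\Pi z-z)+\varsigma\delta^{2m-1}(\Pi z-z)^{(2m-1)}-\varsigma\delta^{2m-1}(\cE v-v).
\]
Use Lemma~\ref{l:pred} with $b=2m$ for $z$ and with $b=1$ for $v$. It gives $|(\cE\zeta-z)_j|\leq C\delta_j^{2m}M_{2m,j}$ on $[0,T]$. The difference $X-\zeta$ solves \eqref{e:lin} with the input
\[
A(\cE\zeta-z)+\varsigma\delta^{2m-1}z^{(2m)}-\rho ,
\]
whose norm is at most $C\|\delta^{2m-1}M_{2m}\|+\|\rho\|$. Apply \eqref{e:stab}, and note that $|\zeta_j-z_j|\leq\delta_j^{2m-1}M_{2m-1,j}$.
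\end{proof}

\begin{rmk}
For an initial value problem, take as the past the Taylor polynomial of degree $2m-2$ of the solution $z$ of \eqref{e:ode}. Its coefficients are computed locally from the equation. Then $\|X-z\|_{\rm past}\leq C\|\delta^{2m-1}M_{2m-1}\|$, and $\|X\|_{\rm past}\leq C\|z(0)\|$ if $f=0$. Estimate \eqref{e:conv} involves only time derivatives of $z$, weighted by the local step. No order is lost at interfaces between different steps.
\end{rmk}

\subsection{Nonlinear Hamiltonians}
Let $F(x,e)=Ae$, as in \eqref{e:simp}, and suppose that $\langle E'(x)y,y\rangle\geq\|y\|^2/\kappa$ for $x\in U^I$. We use the relative energy method \cite{Daf}.

\begin{thm}\label{t:nl}
Let $\nu\leq\nu_0$ and $\delta_j\leq1$. Let $X$ start from rest at $x_0$. Let $z\in C^{2m}$ take values in $U^I$, equal $x_0$ for $t\leq0$, and satisfy $|z_j^{(a)}|\leq\kappa$ for $1\leq a\leq2m$. Put $\rho=\dot z-AE(z)-f$ and
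\[
\eta^2=(1+T)\sum_j\mu_j\Big(\delta_j^{4m-2}+\max_{0\leq a\leq m}\sup_{[0,T]}|\delta_j^a\rho_j^{(a)}|^2\Big).
\]
If $X$ takes values in $U^I$ up to time $T$, then
\begin{equation}\label{e:nl}
\|X(T)-z(T)\|\leq Ce^{CT}\eta .
\end{equation}
The condition on $X$ holds automatically if each $z_j$ stays at distance greater than $Ce^{CT}\eta\,\mu_j^{-1/2}$ from the complement of $U$.
\end{thm}

\begin{proof}
Put $\xi=X-z$, $\epsilon=E(X)-E(z)$ and $N^2=\int_0^T\|\xi\|^2dt$. Let $\tilde\epsilon$ be the effort broadcast by the pair $(\xi,\epsilon)$, and let $E(z)+\theta$ be the effort broadcast by $(z,E(z))$. By linearity of the broadcast,
\begin{equation}\label{e:erreq}
\dot\xi=A(\tilde\epsilon+\theta)-\rho .
\end{equation}
Lemma~\ref{l:pred} with $b=2m$, and with $b=2m-1$ for the undifferentiated last term of \eqref{e:bc}, gives
\begin{equation}\label{e:theta}
|\theta_j|\leq C\delta_j^{2m-1},\qquad|\theta_j^{(a)}|\leq C\delta_j^{2m-a}\quad(1\leq a\leq m).
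\end{equation}

Expand $\epsilon_j^{(a)}$ by the chain rule, with $X=z+\xi$. The terms containing no derivative of $\xi$ combine into differences of derivatives of $E_j$ at $X$ and at $z$, and are bounded by $C\sum_{k\sim j}|\xi_k|$. Every other term is a bounded factor times a product of derivatives of $\xi$ of total order at most $a$. Both parts of Lemma~\ref{l:gn} give
\[
|\epsilon|_a\leq C(|\xi|_a+N),\qquad a=m,\,m+1 .
\]
Differentiate \eqref{e:erreq}, and use \eqref{e:bcb}, \eqref{e:osc}, \eqref{e:theta} and $|\epsilon_j|\leq C\sum_{k\sim j}|\xi_k|$. We obtain
\[
|\xi|_{m+1}\leq C\nu(|\xi|_m+N)+C\eta,\qquad
[\xi]\leq C\nu\big(\|\xi(T)\|+[\xi]+|\xi|_m\big)+C\eta .
\]
For small $\nu$ the term $[\xi]$ on the right is absorbed. Proposition~\ref{p:cell} for the pair $(\xi,\epsilon)$ and Young's inequality then give
\begin{equation}\label{e:n1}
\int_0^T\langle\tilde\epsilon-\epsilon,\dot\xi\rangle\,dt\geq-C\big(\nu^2\|\xi(T)\|^2+N^2+\eta^2\big).
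\end{equation}

Next, pair \eqref{e:erreq} with $\tilde\epsilon+\theta$ and use the dissipativity of $A$. Integrate $\langle\theta,\dot\xi\rangle$ by parts, and note that $\int_0^T\|\tilde\epsilon\|^2\leq CN^2$ by \eqref{e:bcb}. With \eqref{e:theta} this yields
\begin{equation}\label{e:n2}
\int_0^T\langle\tilde\epsilon,\dot\xi\rangle\,dt\leq C\eta\big(\|\xi(T)\|+N+\eta\big).
\end{equation}

The relative energy $\mathcal R=H(X)-H(z)-\langle E(z),\xi\rangle$ satisfies $\mathcal R(0)=0$, $\mathcal R\geq\|\xi\|^2/(2\kappa)$, and
\[
\dot{\mathcal R}=\langle\epsilon,\dot\xi\rangle+\langle\epsilon-E'(z)\xi,\dot z\rangle\leq\langle\epsilon,\dot\xi\rangle+C\|\xi\|^2 .
\]
Integrate this and use \eqref{e:n1} and \eqref{e:n2}. For small $\nu$ we find $\|\xi(T)\|^2\leq C(N^2+\eta^2)$. The same holds at every earlier time, so Gronwall's lemma gives \eqref{e:nl}. The last assertion follows from $|\xi_j|\leq\mu_j^{-1/2}\|\xi\|$ by considering the first time at which $X$ reaches the boundary of $U^I$.
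\end{proof}

\section{Physical Examples}\label{s:ex}

\subsection{Maxwell's equations and the wave equation}
Consider \eqref{e:simp} with diagonal Hodge stars and unit material constants. The case $n=3$, $p=q=2$ is Maxwell's system, and $p=n$, $q=1$ is the wave equation. Let $K$ be a shape-regular well-centered triangulation of a polytope in $\R^n$. Assume that the dual of each $k$-simplex $j$ has volume $|{\star}j|\geq c\,h_j^{n-k}$, where $h_j\leq h\leq1$ is the local mesh size. Quasi-uniformity is not assumed.

The cells are the $(q-1)$-simplices $\sigma$ and the $q$-simplices $\tau$, and adjacency is incidence. Put
\[
x_\sigma=\hat\alpha_{p,\sigma}/|{\star}\sigma|,\qquad x_\tau=\alpha_{q,\tau}/|\tau|,\qquad\mu_j=|j|\,|{\star}j| .
\]
Then $H=\frac12\|x\|^2$, and \eqref{e:simp} becomes $\dot x=Ax+f$ with
\[
A_{\sigma\tau}=D_{\tau\sigma}\frac{|{\star}\tau|}{|{\star}\sigma|},\qquad
A_{\tau\sigma}=-D_{\tau\sigma}\frac{|\sigma|}{|\tau|},\qquad
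f_\sigma=\frac{(B^{\mathsf T}u)_\sigma}{|{\star}\sigma|},\qquad f_\tau=0 .
\]
The operator $A$ is skew-adjoint and its entries are $O(1/h_j)$. Definition~\ref{d:sys} therefore holds with $\nu\leq\nu_0$ for $\delta_j=\nu_1h_j$, where $\nu_1>0$ depends only on $m$, $n$, $c$ and the shape regularity.

For a solution of the continuous system, let $z_\sigma$ be the mean of $e_p$ over $\sigma$, and let $z_\tau$ be the mean of $e_q$ over $\star\tau$. Let $u$ consist of the integrals of the boundary effort over the dual boundary cells.

\begin{cor}
For arbitrary clocks with $\delta_j=\nu_1h_j$, the integrator satisfies the discrete Gauss laws at all times, and its work is $O\big(\sum_j(1+T/h_j)\big)$ for piecewise polynomial data. If $u=0$, then $\|X(t)\|\leq C\|X\|_{\rm past}$ for all $t\geq0$. If the continuous solution has bounded derivatives up to order $2m$ and $X=z$ in the past, then
\[
\|X(T)-z(T)\|=O\big((1+T)h\big).
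\]
\end{cor}

\begin{proof}
The first claims are Proposition~\ref{p:basic} and \eqref{e:stab}. Let $w_\sigma$ be the mean of $\alpha_p$ over $\star\sigma$, and let $w_\tau$ be the mean of $\alpha_q$ over $\tau$. As in the error analysis of \cite{SSS}, the Stokes theorem gives $\dot w=Az+f$. Primal and dual cells are orthogonal, so $z_j=w_j$ for constant forms. Hence $\rho_j=\dot z_j-\dot w_j=O(h_j)$. Since $\sum_j\mu_j$ is bounded, \eqref{e:conv} gives the result.
\end{proof}

The order here is limited by the Hodge star. Theorem~\ref{t:lin} applies in the same way to energy-stable discretizations of higher order with block-diagonal mass matrices, such as discontinuous Galerkin methods. Taking $2m-1$ at least equal to the spatial order retains that order for solutions that are smooth in time.

\subsection{Nonlinear telegraph equations}
Let $n=p=q=1$, and let the charge and flux densities store energy through smooth, uniformly convex functions. With the variables above, $H=\sum_j\mu_jH_j(x_j)$ and $F=Ae$. Consider a smooth solution driven from equilibrium through its ports. Let $z_j$ be the exact density at the vertex or edge midpoint associated with $j$. Then $E(z)$ consists of exact efforts, so $\rho$ is the time derivative of the difference between point values and cell means. It is $O(h_j)$ together with its time derivatives, and Theorem~\ref{t:nl} bounds the total error by $O(h)$.

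\subsection{Conservation laws}
Consider a finite volume method for a system of conservation laws on a periodic shape-regular mesh. Let $\mu_j$ be the cell volume, $H$ the total entropy, $e_j$ the entropy variables, and
\[
F_j(e)=-\mu_j^{-1}\sum_{k}|S_{jk}|\,g(e_j,e_k,n_{jk}),
\]
where $S_{jk}$ is a face with normal $n_{jk}$. A smooth flux $g$ that is entropy conservative or entropy stable in the sense of \cite{Tad} gives $\langle e,F(e)\rangle\leq0$. On bounded sets of admissible states, Definition~\ref{d:sys} holds for $\delta_j$ proportional to $h_j$.

By Corollary~\ref{c:closed}, the integrator is conservative and satisfies an inequality for the total entropy as long as the solution is in range, whether or not shocks form. Since $F_j$ vanishes on constant states,
\[
\|\delta F(e)\|^2\leq C\nu^2\sum_j\mu_j\sum_{k\sim j}|e_j-e_k|^2 .
\]
The correction terms in that inequality are therefore $O(h)$ for bounded states of bounded variation, and they do not accumulate in time.

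\section{Concluding Remarks}
Explicitness, arbitrary order and unrelated local clocks are compatible with an exact Dirac structure and a dissipation inequality that is uniform in the mesh. This is achieved by sampling each storage element in such a way that its energy balance can be estimated on its own. Several questions remain.

\vspace{0.15cm}
\noindent\textbf{Size of the step.}
The predictor \eqref{e:pred} was chosen to keep the proofs short, and the threshold $\nu_0$ they provide is probably small. We have not run numerical experiments. For two levels at second order, the methods of \cite{GMS,CH} should be cheaper. Our analysis uses the predictor only through its causality, smoothness and Lemma~\ref{l:pred}, which leaves room for optimization.

\vspace{0.15cm}
\noindent\textbf{Losslessness.}
The integrator is not variational. On smooth solutions its dissipation $|X|_m^2$ is of order $\delta^{2m-1}$ per unit time. We do not know whether a given Dirac structure admits an exactly lossless explicit integrator of high order for arbitrary clocks.

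\vspace{0.15cm}
\noindent\textbf{Nonlinear systems.}
Theorem~\ref{t:main} assumes a bound on the amplitude and does not provide one. Convergence is proved here only for constant Dirac structures. Error estimates for state-modulated structures, cellwise entropy inequalities, and the effect of quadrature for non-polynomial nonlinearities are left open.

\end{document}
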